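\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\allowdisplaybreaks[1]

\newtheorem{Def}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\title{On the $\tau$-functions of infinite commuting ODE systems \\ associated to classical $r$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
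\begin{document}
\maketitle

\begin{abstract}
Yang, Zhang and Zhou used the rational $r$-matrix of a simple Lie algebra $\g$ to build an infinite ODE system whose $\tau$-functions are those of the Drinfeld--Sokolov hierarchy, and asked for trigonometric and elliptic analogues. We construct the system and its $\tau$-functions for every generalized classical $r$-matrix and identify it with a hierarchy of PDEs. We then determine exactly when two such systems have the same $\tau$-functions. In particular, the Drinfeld--Sokolov $\tau$-functions can be obtained if and only if the Lie algebra defined by the $r$-matrix is conjugate to a subalgebra of $\g[\lambda]$. In the elliptic case the $\tau$-functions determine the elliptic curve, and for $\g=A_1$ the PDE is the Krichever--Novikov equation.
\end{abstract}

\tableofcontents

\section{Introduction}

Dubrovin~\cite{Du} described the KdV hierarchy by infinitely many commuting hamiltonian ODEs. Yang, Zhang and Zhou~\cite{YZZ} extended this description to any simple Lie algebra $\g$. Their main result \cite[Theorem~1.3]{YZZ} says that the $\tau$-functions of the ODE system coincide with those of the Drinfeld--Sokolov (DS) hierarchy of $\g$-type \cite{DS,BDY}. Zhou~\cite{Zhou} has since applied it to algebro-geometric solutions in type~$A$. These works all use the rational $r$-matrix. The trigonometric and elliptic cases are posed as a problem in \cite[Section~6, item~4]{YZZ}.

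We solve this problem for all $r$-matrices at once, without assuming skew-symmetry. We then decide when two $r$-matrices lead to the same $\tau$-functions. This shows precisely how far the theorem of~\cite{YZZ} extends.

Let $\g$ have rank $n$, dimension $N$, exponents $m_1,\dots,m_n$, Coxeter number $h$ and dual Coxeter number $h^\vee$. Put $(\xi|\eta)=\tr(\ad\xi\ad\eta)/2h^\vee$, and let $G\subset GL(\g)$ be the adjoint group. Write
\[
z=\lambda^{-1},\qquad L=\g((z)),\qquad O=\g[[z]],\qquad G[[z]]=G(\C[[z]]).
\]
Superscripts refer to the principal gradation, in which $\deg\lambda=h$ and the Weyl generators $E_a$, $F_a$ have degrees $1$, $-1$. Set $\mathfrak b=\g^{\le0}$, $\mathfrak n=\g^{<0}$ and $\mathsf N=\exp\ad\mathfrak n$, so that $L^{\le0}=\mathfrak b+zO$. Let
\[
\Lambda=I_++\lambda E_{-\theta},\qquad I_+=E_1+\dots+E_n,
\]
be the cyclic element. Its centralizer $\HH$ is a Cartan subalgebra of $L$ over $\C((z))$, and $L=\HH\oplus\HH^\perp$ \cite{Kac,Kostant}. We fix a basis $\Lambda_a\in\g+\lambda\g$ of $\HH$ over $\C((z))$, with $\deg\Lambda_a=m_a$ and $\Lambda_1=\Lambda$, normalized as in~\cite{YZZ}.

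By an \emph{$r$-matrix} we mean a series
\[
r(z,w)=\frac{\mathrm{id}}{z-w}+r_0(z,w),\qquad r_0\in\End(\g)[[z,w]],
\]
that solves the generalized classical Yang--Baxter equation
\begin{equation}\label{cybe}
[r_{13}\xi,r_{12}\eta]=r_{12}[r_{23}\xi,\eta]+r_{13}[\xi,r_{32}\eta],\qquad \xi,\eta\in\g,
\end{equation}
where $r_{pq}=r(z_p,z_q)$. The rational, trigonometric and elliptic solutions of Belavin and Drinfeld~\cite{BD} are the skew-symmetric examples. For $X\in L$ put
\begin{equation}\label{proj}
X_+=\Res_{w=0}r(z,w)X(w)\,dw,\qquad X_-=X-X_+\in O.
\end{equation}
Here $r$ is expanded in $|w|<|z|$; the opposite expansion gives $-X_-$. The map $X\mapsto X_+$ is a projection along $O$, and we denote its image by $\m$. The assignment $r\mapsto\m$ is a bijection from $r$-matrices onto Lie subalgebras with $L=\m\oplus O$ \cite[Section~1.2]{Ab}. The rational $r$-matrix $1/(z-w)$ corresponds to $\m=\lambda\g[\lambda]$.

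Our phase space is
\[
M=G\times_{\mathsf N}(\Lambda+L^{\le0}),
\]
with coordinate ring $\PP$. A point $[g,\Lambda+y]$ carries the series $W=g(\Lambda+y)$. By Lemma~\ref{basic} below, $\Lambda+y=e^{\ad U}(\Lambda+H)$ with $U\in L^{<0}$ and $H\in\HH^{<0}$. Both $H$ and the \emph{resolvents}
\[
R_a=g\,e^{\ad U}\Lambda_a,\qquad a=1,\dots,n,
\]
are well defined on $M$. The letters $i,j,l$ will stand for pairs $(a,k)$ with $k\ge0$. For $i=(a,k)$ we write $T_i=T^a_k$, $R_i=\lambda^kR_a$ and $A_i=(R_i)_+$.

\begin{Def}
The ODE system associated to $r$ is
\begin{equation}\label{ode}
\frac{dW}{dT_i}=[A_i,W].
\end{equation}
\end{Def}

Let $\langle X,Y\rangle$ be the coefficient of $z^0$ in $(X|Y)$.

\begin{thm}\label{thm1}
Equations \eqref{ode} define commuting derivations $D_i$ of $\PP$. They are hamiltonian for the $r$-matrix bracket \eqref{bracket}, and the hamiltonians $h_i=\langle R_i,W\rangle$ are in involution.
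\end{thm}

A connection $\nabla=d/dz+\ad\psi$, with $\psi\in O$, defines a 2-cocycle on $L$:
\[
\beta(X,Y)=\Res_{z=0}(X|\nabla Y)\,dz .
\]
We call $\nabla$ \emph{admissible} if $\m$ is isotropic for $\beta$. In that case we put
\begin{equation}\label{omega}
\omega_{ij}=\beta(A_i,R_j)\in\PP .
\end{equation}
A \emph{$\tau$-function of $(r,\nabla)$} is a formal series $\tau(\mathbf T)$ such that $\partial^2\log\tau/\partial T_i\partial T_j=\omega_{ij}$ along a formal solution of~\eqref{ode}.

\begin{thm}\label{thm2}
For every admissible connection, $\omega_{ij}=\omega_{ji}$ and $D_l\omega_{ij}=D_i\omega_{lj}$. Hence each solution has a $\tau$-function, unique up to the exponential of an affine function. The connection given by
\begin{equation}\label{can}
(\psi(z)|\xi)=-\frac1{2h^\vee}\tr\bigl(\ad\xi\; r_0(z,z)\bigr),\qquad\xi\in\g,
\end{equation}
is always admissible. For this connection and all $m\ge2$,
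\begin{align}
\sum_{k_1,\dots,k_m\ge0}\frac{\partial^m\log\tau}{\partial T^{a_1}_{k_1}\cdots\partial T^{a_m}_{k_m}}\prod_{p=1}^m z_p^{k_p-1}
&=\frac{(-1)^{m-1}}{2mh^\vee}\sum_{\sigma\in S_m}\tr\prod_{p=1}^m\Bigl(\ad R_{a_{\sigma(p)}}(z_{\sigma(p)})\;r_{\sigma(p)\sigma(p+1)}\Bigr)\nonumber\\
&\quad-\delta_{m,2}\frac{(\Lambda_{a_1}(z_1)|\Lambda_{a_2}(z_2))}{(z_1-z_2)^2},\label{npoint}
\end{align}
where the factors are ordered from left to right and $\sigma(m+1)=\sigma(1)$.
\end{thm}

We turn to PDEs. Fix a graded subspace $V$ with $\mathfrak b=V\oplus[I_+,\mathfrak n]$. Consider functions $g(x)\in G$ and $q(x)\in V$ subject to
\begin{equation}\label{constraint}
g^{-1}g_x=I_++q-g^{-1}r_0(0,0)\,gE_{-\theta}.
\end{equation}
This relation makes $\A=\C[G]\otimes\C[q,q_x,q_{xx},\dots]$ a differential algebra. Put
\[
\LL=\partial_x+r(z,0)\,gE_{-\theta}.
\]
Condition \eqref{constraint} says that the gauge transform $g^{-1}\cdot\LL$ equals $\partial_x+\Lambda+q$ modulo $zO$. The DS dressing of this operator (Lemma~\ref{basic}) gives resolvents $\mathcal R_a=g\,e^{\ad\mathcal U}\Lambda_a$ with coefficients in $\A$. The \emph{DS hierarchy of type $(\g,r)$} is
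\begin{equation}\label{pde}
\frac{\partial\LL}{\partial T^a_k}=\bigl[(\lambda^k\mathcal R_a)_+,\LL\bigr].
\end{equation}
Its $\tau$-functions are defined by \eqref{omega}, with $\mathcal R_a$ in place of $R_a$.

\begin{thm}\label{thm3}
Equations \eqref{pde} are equivalent to commuting evolution equations for $(g,q)$ with right-hand sides in $\A$. There is an isomorphism
\[
\PP\cong\A\otimes\C[h_i]
\]
that sends $R_a$ to $\mathcal R_a$, $D_{(1,0)}$ to $-\partial_x$, and the flows \eqref{ode} to the flows \eqref{pde}. Thus a solution of \eqref{ode} is the same as a solution of \eqref{pde} together with the values of the hamiltonians, and the two have the same $\tau$-functions.
\end{thm}

For the rational $r$-matrix this recovers \cite[Theorem~1.3]{YZZ}; see Section~\ref{rational}. The next theorem is our main result.

\begin{thm}\label{thm4}
Let $r,\tilde r$ be $r$-matrices for $\g$, with subalgebras $\m,\tilde\m$ and admissible connections $\nabla,\tilde\nabla$. The following are equivalent.
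\begin{enumerate}
\item[(a)] Every $\tau$-function of $(r,\nabla)$ is a $\tau$-function of $(\tilde r,\tilde\nabla)$.
\item[(b)] The two sets of $\tau$-functions are equal.
\item[(c)] There is $f\in G[[z]]$ such that $f\nabla f^{-1}=\tilde\nabla$, and $f\m+\tilde\m$ lies in a Lie subalgebra of $L$ that is isotropic for the cocycle of $\tilde\nabla$.
\end{enumerate}
In this case $f\m\cap\tilde\m$ has codimension at most $N$ in $f\m$ and in $\tilde\m$.
\end{thm}

\begin{col}\label{cor}
All $\tau$-functions of $(r,\nabla)$ are $\tau$-functions of the usual DS hierarchy of $\g$-type if and only if some $f\in G[[z]]$ satisfies $f\m\subset\g[\lambda]$ and $f\nabla f^{-1}=d/dz$. In that case every DS $\tau$-function occurs. A given $r$ admits such a connection if and only if $\m$ is $G[[z]]$-conjugate to a subalgebra of $\g[\lambda]$.
\end{col}

The criterion holds for the standard trigonometric $r$-matrix and fails for the elliptic ones. For every $\g$ there is an $r$-matrix for which it fails with every choice of the local parameter $z$.

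Several ingredients are known. Theorem~\ref{thm1} is an instance of the Adler--Kostant--Symes scheme~\cite{RS}, which was applied to general decompositions $L=\m\oplus O$ in \cite{GS,Sk}. The idea of attaching $\tau$-functions to such decompositions goes back to Cherednik~\cite{Ch}. Theorem~\ref{thm3} is an explicit form, for an arbitrary $\m$, of the correspondence of Ben-Zvi and Frenkel~\cite{BZF} between bundles on a curve and affine opers. Safronov~\cite{Sa} defined $\tau$-functions geometrically in their setting. Cyclic formulas like \eqref{npoint} with the rational kernel appear in \cite{BE,BDY,DVY,YZZ}. Lemma~\ref{finite} is due in substance to Ostapenko~\cite{Os} and Abedin~\cite{Ab}. Corollary~\ref{cor} is a counterpart, for $\tau$-functions and for all $\g$, of the fact that only the degenerate Krichever--Novikov equations reduce to KdV~\cite{SSY}. To our knowledge, formula \eqref{npoint} for general $r$, Theorem~\ref{thm4} and Corollary~\ref{cor} are new.

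Section~\ref{s2} constructs the ODE system and Section~\ref{s3} its $\tau$-structure. Theorems~\ref{thm3} and~\ref{thm4} are proved in Sections~\ref{s4} and~\ref{s5}. Section~\ref{s6} contains examples, and Section~\ref{s7} closing remarks.

\section{An infinite commuting ODE system associated to $r$}\label{s2}

Put $\V=V+zO$. The group $G$ acts on operators by $g^{-1}\cdot(\partial+X)=\partial+g^{-1}\partial g+g^{-1}X$.

\begin{lem}\label{basic}
Let $\mathcal D=\varepsilon\partial+\Lambda+y$, where $\varepsilon\in\{0,1\}$ and $y\in L^{\le0}$ has coefficients in a commutative differential $\C$-algebra.
\begin{enumerate}
\item[(i)] There is a unique $U\in(\HH^\perp)^{<0}$ such that $e^{-\ad U}\mathcal D=\varepsilon\partial+\Lambda+H$ with $H\in\HH^{<0}$. Any other $U\in L^{<0}$ with this property gives the same series $e^{\ad U}\Lambda_a$, and the same $H$ if $\varepsilon=0$.
\item[(ii)] There is a unique $\nu\in\mathsf N$ such that $\nu^{-1}\cdot\mathcal D\in\varepsilon\partial+\Lambda+\V$.
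\item[(iii)] If $\xi\in\g$ and $[\xi,\mathcal D]\in\V$, then $\xi=0$.
\end{enumerate}
Here $U$, $H$, $\nu$ and $\xi$ have coefficients in the same algebra.
\end{lem}

\begin{proof}
Parts (i) and (ii) are the dressing and gauge-fixing lemmas of~\cite{DS}, proved by induction on the degree. In (i), the equation of degree $-k$ expresses $H^{[-k]}+[U^{[-k-1]},\Lambda]$ through earlier terms. It has a unique solution because $\ad\Lambda$ is bijective on $\HH^\perp$. Any element of $\exp\ad L^{<0}$ factors as $e^{\ad U}e^{\ad C}$ with $U\in(\HH^\perp)^{<0}$ and $C\in\HH^{<0}$. The factor $e^{\ad C}$ fixes $\Lambda_a$ and changes $H$ by $\pm\varepsilon\partial C$, which gives the second assertion. In (ii) only the constant term of $\mathcal D$ matters, since $\mathsf N$ fixes $E_{-\theta}$ and preserves $zO$.

For (iii), let $\xi_d$ be the top component of $\xi$. The component of $[\xi,\mathcal D]$ of degree $d+1$ is $[\xi_d,\Lambda]$. If $d<0$, it lies in $V\cap[I_+,\mathfrak n]=0$. If $d\ge0$, it vanishes because $\V\subset L^{\le0}$. So $\xi_d$ commutes with $I_+$ and $E_{-\theta}$. For $d\le0$ this forces $\xi_d=0$, since $\ad I_+$ is injective on $\mathfrak b$. For $d>0$, an element of $\g^d$ is nilpotent. If it commutes with the regular semisimple element $I_++E_{-\theta}$~\cite{Kostant}, it is zero.
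\end{proof}

The last argument also shows that every $\Lambda_a$ has a pole, so $\HH\cap O=\HH^{<0}$. By (ii), $M\cong G\times(\Lambda+\V)$. In these coordinates a derivation $\delta$ satisfies $g^{-1}\delta W=[g^{-1}\delta g,\Lambda+y]+\delta y$. Hence (iii) gives:
\begin{equation}\label{rigid}
\text{a derivation of $\PP$, with values in any $\PP$-algebra, that kills $W$ is zero.}
\end{equation}

The group $G[[z]]$ acts on $M$ by
\[
\gamma\,[g,\Lambda+y]=\bigl[\gamma(0)g,\;g^{-1}\gamma(0)^{-1}\gamma g\,(\Lambda+y)\bigr].
\]
By (i), $H$ is invariant, while $W$ and $R_a$ are equivariant. So every $Y\in O$ with coefficients in $\PP$ defines a derivation $\delta_Y$ of $\PP$ with
\begin{equation}\label{delta}
\delta_YW=[Y,W],\qquad \delta_YR_a=[Y,R_a],\qquad\delta_YH=0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The series $R_i$ commute with $W$ and with each other. So $D_i=-\delta_{(R_i)_-}$ satisfies \eqref{ode}, and
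\begin{equation}\label{DR}
D_iR_j=[A_i,R_j],\qquad D_iH=0.
\end{equation}
For commuting $X,Y$ one has $[X_+,Y]+[X,Y_+]=[X_+,Y_+]-[X_-,Y_-]$. Projecting onto $\m$, we get
\begin{equation}\label{zs}
D_iA_j-D_jA_i=[A_i,A_j].
\end{equation}
It follows that $[D_i,D_j]W=0$, and the flows commute by \eqref{rigid}.

The $r$-matrix bracket is the Lie--Poisson bracket of the direct sum of $\m$ and the opposite of $O$:
\begin{equation}\label{bracket}
\{\langle X,W\rangle,\langle Y,W\rangle\}=\langle[X_+,Y_+]-[X_-,Y_-],W\rangle
=\langle X_+,[Y_+,W]\rangle-\langle X_-,[Y_-,W]\rangle .
\end{equation}
Taking $X\in O$ shows that the hamiltonian vector field of $\langle Y,W\rangle$ equals $-[Y_-,W]$ modulo $zO$. So it is tangent to $M$. Descending induction on the degree, as in the proof of Lemma~\ref{basic}(iii), recovers $\delta g$ and $\delta y$ polynomially from $\delta W$. Hence \eqref{bracket} restricts to a Poisson bracket on $\PP$.

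Any variation of $R_i$ along $M$ has the form $[Z,R_i]$, which is orthogonal to $W$. Thus $dh_i=\langle R_i,dW\rangle$. For $Y=R_i$ we have $[Y_-,W]=-[Y_+,W]$, so \eqref{bracket} gives $\{W,h_i\}=[A_i,W]$. Finally, for $i=(a,k)$ we have $h_i=\langle\lambda^k\Lambda_a,H\rangle$. Therefore $\{h_i,h_j\}=D_jh_i=0$.
\end{proof}

\section{$\tau$-structure of the ODE system}\label{s3}

For any connection, the form $\beta$ is skew, vanishes on $O\times O$, and satisfies
\begin{equation}\label{cocycle}
\beta([X,Y],Z)=\beta(X,[Y,Z])-\beta(Y,[X,Z]).
\end{equation}
Write $R_a=\gamma\Lambda_a$ with $\gamma=g\,e^{\ad U}$. The connection $\gamma^{-1}\nabla\gamma$ differs from $d/dz$ by an inner derivation, and $\HH$ is abelian. Hence
\begin{equation}\label{betaRR}
\beta(\lambda^kR_a,\lambda^{k'}R_b)=\Res\Bigl(\lambda^k\Lambda_a\Big|\frac d{dz}\lambda^{k'}\Lambda_b\Bigr)dz,\qquad k,k'\in\mathbb Z .
\end{equation}
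This vanishes for $k,k'\ge0$, since both series on the right are then polynomial in $\lambda$.

Define multilinear forms $B_m$ on $\g$, depending on $z_1,\dots,z_m$, by
\begin{align}
B_2(\xi_1,\xi_2)&=-\bigl(\xi_1\big|\nabla_{z_1}r_{12}\,\xi_2\bigr),\label{B2}\\
B_{m+1}(\xi_1,\dots,\xi_{m+1})&=\sum_{p=1}^mB_m\bigl(\xi_1,\dots,[r_{p,m+1}\xi_{m+1},\xi_p],\dots,\xi_m\bigr).\label{Brec}
\end{align}
They are power series divided by products of the differences $z_{pq}=z_p-z_q$. By \eqref{proj},
\begin{equation}\label{resB}
\Res_{z_1}\Res_{z_2}B_2\bigl(X(z_1),Y(z_2)\bigr)=
\begin{cases}\beta(Y_+,X)&\text{if }|z_2|<|z_1|,\\ \beta(X,Y_-)&\text{if }|z_1|<|z_2|.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\nabla$ be admissible. Since $\m$ and $O$ are isotropic, $\omega_{ij}-\omega_{ji}=\beta(R_i,R_j)$, which is zero by \eqref{betaRR}. By \eqref{DR}, \eqref{zs} and \eqref{cocycle},
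\[
D_l\omega_{ij}-D_i\omega_{lj}=\beta([A_l,A_i],R_j)+\beta(A_i,[A_l,R_j])-\beta(A_l,[A_i,R_j])=0 .
\]
So $\tau$-functions exist.

We claim that for every admissible $\nabla$ the left side of \eqref{npoint} equals
\begin{equation}\label{gen}
B_m\bigl(R_{a_1}(z_1),\dots,R_{a_m}(z_m)\bigr)-\delta_{m,2}\frac{(\Lambda_{a_1}(z_1)|\Lambda_{a_2}(z_2))}{z_{12}^2}.
\end{equation}
For $m=2$, expand in $|z_2|<|z_1|$. By \eqref{resB}, the coefficient of $z_1^{k_1-1}z_2^{k_2-1}$ in the first term is $\beta((\lambda^{k_2}R_{a_2})_+,\lambda^{k_1}R_{a_1})$. It vanishes if $k_2<0$. If $k_1<0$, the projection may be dropped, and the coefficient is given by \eqref{betaRR}. The second term is the same expression for the rational $r$-matrix, $\nabla=d/dz$ and $R_a=\Lambda_a$. So it cancels the coefficients with $k_1<0$, and it contributes nothing for $k_1,k_2\ge0$. This proves the claim for $m=2$. Since $R_b$ has only a simple pole, \eqref{proj} and \eqref{DR} give
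\[
\sum_{k\ge0}w^{k-1}D_{(b,k)}R_a(z)=[r(z,w)R_b(w),R_a(z)].
\]
The claim for all $m$ now follows from \eqref{Brec}.

It remains to treat the connection \eqref{can}. In operator form, \eqref{cybe} reads
\begin{equation}\label{opcybe}
\ad(r_{13}\xi)\,r_{12}-r_{12}\ad(r_{23}\xi)=r_{13}\,(\ad\xi)\,r_{32}.
\end{equation}
As $z_2\to z_1$, the left side tends to $\partial_{z_1}\ad(r_{13}\xi)+[\ad(r_{13}\xi),r_0(z_1,z_1)]$. Multiply by $\ad\eta$ and take the trace. By \eqref{can}, the result is
\[
2h^\vee(\eta|\nabla_{z_1}r_{13}\xi)=\tr(\ad\eta\;r_{13}\ad\xi\;r_{31}).
\]
Therefore
\begin{equation}\label{B2tr}
B_2(\xi_1,\xi_2)=-\frac1{2h^\vee}\tr(\ad\xi_1\,r_{12}\ad\xi_2\,r_{21}).
\end{equation}
This is symmetric under $(z_1,\xi_1)\leftrightarrow(z_2,\xi_2)$. So \eqref{resB} gives $\beta(Y_+,X)=\beta(Y,X_-)$ for all $X,Y\in L$. Taking $X,Y\in\m$ shows that $\nabla$ is admissible.

Now apply the recursion \eqref{Brec} to a trace of the form $\tr(\cdots\ad\xi_p\,r_{pq}\ad\xi_q\cdots)$, and write $t=m+1$. Collect the two new terms adjacent to $r_{pq}$. By \eqref{opcybe} they add up to
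\[
r_{pq}\ad(r_{qt}\xi_t)-\ad(r_{pt}\xi_t)\,r_{pq}=-r_{pt}\,(\ad\xi_t)\,r_{tq}.
\]
So the recursion inserts $t$ at each place of the cyclic order and changes the sign. Starting from \eqref{B2tr}, we obtain \eqref{npoint}.
\end{proof}

\begin{rmk}
Two admissible connections differ by $\ad\varphi$, where $X\mapsto\Res(\varphi|X)\,dz$ is a character of the Lie algebra $\m$. Every character arises in this way. So the admissible connections form an affine space over $(\m/[\m,\m])^*$.
\end{rmk}

\section{Proof of Theorem~\ref{thm3}}\label{s4}

\subsection{The isomorphism}

Let $M_0\subset M$ be the locus $H=0$, with coordinate ring $\PP_0$. By Lemma~\ref{basic}(i), the map
\[
[g,e^{\ad U}(\Lambda+H)]\mapsto\bigl([g,e^{\ad U}\Lambda],H\bigr)
\]
is an isomorphism $M\cong M_0\times\HH^{<0}$. The $h_i$ are linear coordinates on $\HH^{<0}$. The resolvents depend only on the first factor, and the flows act only on that factor. So we must identify $\PP_0$ with $\A$. On $M_0$ we have $W=R_1$. We equip $\PP_0$ with the derivation $\partial=-D_{(1,0)}$.

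\begin{proof}[Proof of Theorem~\ref{thm3}]
The $\A$-valued point $[g,e^{\ad\mathcal U}\Lambda]$ of $M_0$ defines a homomorphism $\iota:\PP_0\to\A$ with $\iota(R_a)=\mathcal R_a$. Since $\mathcal R_1\in\lambda gE_{-\theta}+O$, we have $\LL=\partial_x+(\mathcal R_1)_+$. By construction $[\LL,\mathcal R_1]=0$. Thus $\iota\partial-\partial_x\iota$ kills $W$, and $\iota$ is a differential homomorphism by \eqref{rigid}.

We construct the inverse. Let $[g_0,e^{\ad U}\Lambda]$ be the tautological $\PP_0$-valued point of $M_0$. Put
\[
\gamma=g_0e^{\ad U},\qquad \LL_0=\partial+(R_1)_+=\partial+r(z,0)\,g_0E_{-\theta}.
\]
Then $\gamma^{-1}\cdot\LL_0=\partial+\Lambda+H'$, where $H'=\gamma^{-1}\partial\gamma-\gamma^{-1}(R_1)_-\in O$. By \eqref{DR}, $\LL_0$ commutes with $R_1$. So $H'\in\HH\cap O=\HH^{<0}$, and
\begin{equation}\label{dressed}
g_0^{-1}\cdot\LL_0=e^{\ad U}(\partial+\Lambda+H')\in\partial+\Lambda+L^{\le0}.
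\end{equation}
Lemma~\ref{basic}(ii) provides $\nu\in\mathsf N(\PP_0)$ and $q_0\in V\otimes\PP_0$ such that $(g_0\nu)^{-1}\cdot\LL_0$ equals $\partial+\Lambda+q_0$ modulo $zO$. As $\nu$ fixes $E_{-\theta}$, the pair $(g_0\nu,q_0)$ satisfies \eqref{constraint}. It therefore defines a differential homomorphism $\kappa:\A\to\PP_0$ with $\kappa(\LL)=\LL_0$.

By \eqref{dressed}, the element $\nu^{-1}e^{\ad U}$ of $\exp\ad L^{<0}$ dresses $(g_0\nu)^{-1}\cdot\LL_0$. Lemma~\ref{basic}(i) then gives $\kappa(\mathcal R_a)=R_a$. Hence $\kappa$ sends the point $[g,g^{-1}\mathcal R_1]$ to
\[
[g_0\nu,(g_0\nu)^{-1}R_1]=[g_0,g_0^{-1}R_1],
\]
that is, $\kappa\iota=\mathrm{id}$. Conversely, $\iota\kappa(g)$ lies in $g\mathsf N(\A)$, and it brings $\LL$ into $\partial_x+\Lambda+\V$, as $g$ does. The uniqueness in Lemma~\ref{basic}(ii) gives $\iota\kappa(g)=g$ and $\iota\kappa(q)=q$. Since $\iota\kappa$ commutes with $\partial_x$, it is the identity.

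Transport the $D_i$ to $\A$. They commute with each other and with $\partial_x$, so they are evolution equations. By \eqref{zs} they satisfy $D_i\LL=[A_i,\LL]$. Thus their solutions solve \eqref{pde}.

For the converse, let $(g,q)$ be a formal solution of \eqref{constraint} and \eqref{pde}, and let $\mathrm{ev}:\A\to\C[[x,\mathbf T]]$ be the evaluation on it. The derivation $\delta=\partial_{T_i}\circ\mathrm{ev}-\mathrm{ev}\circ D_i$ commutes with $\partial_x$ and kills $\LL$. With $\xi=g^{-1}\delta g$ we get
\[
-[\xi,g^{-1}\cdot\LL]=\delta(g^{-1}\cdot\LL)\in\V .
\]
By Lemma~\ref{basic}(iii), $\xi=0$. Then $\delta q=0$, and so $\delta=0$. Hence \eqref{pde} is equivalent to the evolution equations $D_i$.

Finally, $\iota$ identifies the two $\tau$-structures, because it identifies the resolvents.
\end{proof}

\subsection{The rational case}\label{rational}

Let $r=1/(z-w)$ and $\nabla=d/dz$. Then $g^{-1}\cdot\LL=\partial_x+\Lambda+q$ is the DS Lax operator in the canonical gauge. It evolves under \eqref{pde} by commutator with $g^{-1}A_i-g^{-1}D_ig$. For $i=(a,k)$, this generator differs from the polynomial part of $\lambda^ke^{\ad\mathcal U}\Lambda_a$ by an element of $\g$. The generator of the corresponding DS flow has the same property. Both flows keep $q$ in $V$, so the generators agree by Lemma~\ref{basic}(iii). Thus $q$ solves the usual DS hierarchy. Every solution arises, since the initial jet of $q$ is arbitrary.

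Formula \eqref{npoint} is now invariant under $G$. After multiplication by $\prod z_p^2$ it becomes the formula of \cite{BDY} for the DS $\tau$-function, and also that of \cite[Corollary~3.1]{YZZ}. The phase space $\Lambda+L^{\le0}$ of \cite{YZZ} meets every $G$-orbit in $M$. So the $\tau$-functions of $(1/(z-w),d/dz)$, those of \cite{YZZ} and those of the DS hierarchy all coincide.

\section{Proof of Theorem~\ref{thm4}}\label{s5}

An element $f\in G[[z]]$ transforms $(r,\m,\nabla)$ into $(f(z)r(z,w)f(w)^{-1},f\m,f\nabla f^{-1})$. The map $W\mapsto fW$ takes solutions to solutions and preserves $\omega_{ij}$. So such gauge transformations do not change the set of $\tau$-functions. Since (b) implies (a), it suffices to prove (c)$\Rightarrow$(b) and (a)$\Rightarrow$(c). Tildes refer to the second system.

\subsection{Condition (c) implies (b)}

We may assume $f=1$. Let $\kk$ be an isotropic subalgebra containing $\m$ and $\tilde\m$, and put $\s=\kk\cap O$. Then $\kk=\m\oplus\s=\tilde\m\oplus\s$. The space $\s$ is $\beta$-orthogonal to both $\m$ and $O$, so
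\[
\beta(\s,L)=0 .
\]
This means that $\s$ consists of flat sections of $\nabla$. Hence $\dim\s\le N$, which proves the last assertion of the theorem.

The difference $A_i-\tilde A_i$ takes values in $\s$. Therefore $\omega_{ij}=\tilde\omega_{ij}$, and $D_i-\tilde D_i=\delta_{A_i-\tilde A_i}$ vanishes on
\[
\PP^{\s}=\{F\in\PP:\ \delta_YF=0\text{ for all }Y\in\s\}.
\]
Let $Y\in\s$. Then $\delta_YA_i=[Y,A_i]-[Y,A_i]_-$, and $[Y,A_i]_-$ takes values in $\s$. By \eqref{cocycle},
\[
\delta_Y\omega_{ij}=\beta([Y,A_i],R_j)+\beta(A_i,[Y,R_j])=\beta(Y,[A_i,R_j])=0 .
\]
Applying both sides to $W$ and using \eqref{rigid}, we also find
\[
[\delta_Y,D_i]=-\delta_{[Y,A_i]_-}.
\]
So $\PP^\s$ contains the $\omega_{ij}$ and is stable under the $D_i$. Consequently all iterated derivatives of $\omega_{ij}$ are the same for the two systems. Solutions with the same initial point thus have the same $\tau$-functions, which proves (b).

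\subsection{Two lemmas}

In the rest of this section tensor products are algebraic and taken over $\C$. We regard $\C((z))^{\otimes m}$ as a subring of the fraction field of $\C[[z_1,\dots,z_m]]$.

\begin{lem}\label{finite}
For every $r$-matrix there is a nonconstant $F\in\C((z))$ such that
\[
(F(z)-F(w))\,r(z,w)\in\End(\g)\otimes\C((z))\otimes\C((w)).
\]
\end{lem}

\begin{proof}
Let $\mathcal E$ be the associative algebra of operators on $L$ generated by $\ad\m$. It preserves $\m$. For all $k\ge1$ and $\xi\in\g$, the space $\m$ contains an element with leading term $\lambda^k\xi$. By Burnside's theorem, $\ad\g$ generates $\End(\g)$. So for a large $d$, every $C\in\End(\g)$ is the coefficient of $\lambda^d$ in an element of $\mathcal E\cap\lambda^d\End(\g)[[z]]$.

By Formanek's theorem~\cite{Fo}, there is a homogeneous noncommutative polynomial of positive degree whose values on $N\times N$ matrices are scalar and not all zero. Evaluate it on elements of $\mathcal E$ whose leading coefficients give a nonzero value. We obtain a scalar $F\in\mathcal E$ with a pole of some order $d'>0$. In particular $F\m\subset\m$.

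The operator $X\mapsto FX_+-(FX)_+$ vanishes on $\m$ and on $z^{d'}O$. It therefore factors through $O/z^{d'}O$ and is a finite sum of operators $X\mapsto Z\Res(Z'|X)\,dz$ with $Z,Z'\in L$. Its integral kernel is $(F(z)-F(w))r(z,w)$.
\end{proof}

Apply the lemma to $r$ and to $\tilde r$. Let $\K\subset\C((z))$ be the field generated over $\C$ by $z$, the finitely many series that occur, their first derivatives, and the components of $\psi$ and $\tilde\psi$. By \eqref{B2} and \eqref{Brec}, all $B_m$ and $\tilde B_m$ have coefficients in the fraction field $\K_m$ of $\K^{\otimes m}$.

\begin{lem}\label{generic}
There is $\gamma\in G[[z]]$ such that the $N$ coordinates of $\gamma\Lambda$ in a basis of $\g$ are linearly independent over $\K$.
\end{lem}

\begin{proof}
Choose root vectors $e_1,\dots,e_s$ such that $(t_1,\dots,t_s)\mapsto\prod_p\exp(t_p\ad e_p)$ maps $\C^s$ onto $G$. The field $\K$ is finitely generated, while $\C((z))$ has infinite transcendence degree over $\C$. So we may substitute series $t_p\in\C[[z]]$ that are algebraically independent over $\K$. Let $\gamma$ be the result.

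Suppose that $(e|\gamma\Lambda)=0$ with $e\in\g\otimes\K$. This is a polynomial relation in the $t_p$ over $\K$, so it holds identically. Then $(e|g\Lambda)=0$ for all $g\in G$. The vectors $g\Lambda$ span $\g\otimes\K$, because the adjoint representation is absolutely irreducible. Hence $e=0$.
\end{proof}

\subsection{Condition (a) implies (c)}

Take the solution of the first system with initial point $\gamma[1,\Lambda]$, where $\gamma$ is given by Lemma~\ref{generic}. Its initial resolvents are $R_a=\gamma\Lambda_a$. By (a), its $\tau$-function comes from a solution of the second system. The initial resolvents of that solution have the form $\tilde R_a=\tilde\gamma\Lambda_a$ with $\tilde\gamma\in G[[z]]$. By \eqref{gen},
\begin{equation}\label{equal}
B_m(R_{a_1},\dots,R_{a_m})=\tilde B_m(\tilde R_{a_1},\dots,\tilde R_{a_m}),\qquad m\ge2 .
\end{equation}
We shall use the expansion
\begin{equation}\label{polar}
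B_2(\xi_1,\xi_2)=\frac{(\xi_1|\xi_2)}{z_{12}^2}-\frac{(\xi_1|[\psi(z_1),\xi_2])}{z_{12}}+\text{a power series}.
\end{equation}
It shows in particular that $B_2$ and $\tilde B_2$ are nondegenerate over $\K_2$.

\medskip\noindent\emph{Step 1: $\tilde R_1=fR_1$ for some invertible $f\in\End(\g)\otimes\K$.}
Let $\rho^1,\dots,\rho^N$ be the coordinates of $R_1$, and let $\tilde E\subset\C((z))$ be the $\K$-span of the coordinates of $\tilde R_1$. Clear denominators in \eqref{equal} for $m=2$ and $a_1=a_2=1$. We get
\[
\sum_{p,q}c_{pq}\,(\rho^p\otimes\rho^q)\in\tilde E\otimes\tilde E,\qquad c_{pq}\in\K\otimes\K,\qquad\det(c_{pq})\ne0 .
\]
Let $\ell:\C((z))\to\K$ be any $\K$-linear functional that vanishes on $\tilde E$. Apply $\ell$ to the first factor. To the second factor apply a $\K$-linear functional that equals $1$ on $\rho^q$ and $0$ on the other coordinates. This gives $\sum_pc_{pq}(\ell(\rho^p)\otimes1)=0$ for every $q$. Hence $\ell(\rho^p)=0$, and all $\rho^p$ lie in $\tilde E$. Since $\dim_\K\tilde E\le N$, they form a basis of $\tilde E$. The claim follows.

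\medskip\noindent\emph{Step 2: $f$ identifies the forms $B_m$ and $\tilde B_m$.}
The products $\rho^{p_1}\otimes\dots\otimes\rho^{p_m}$ are linearly independent over $\K^{\otimes m}$, hence over $\K_m$. So \eqref{equal} with all $a_p=1$ yields
\begin{equation}\label{tensor}
B_m(\xi_1,\dots,\xi_m)=\tilde B_m\bigl(f(z_1)\xi_1,\dots,f(z_m)\xi_m\bigr)\qquad\text{for all }\xi_p\in\g,\ m\ge2.
\end{equation}

\medskip\noindent\emph{Step 3: $f\in G[[z]]$.}
Substitute $z_p=z+\epsilon t_p$ with distinct constants $t_p$. By \eqref{polar} and \eqref{Brec}, the terms of lowest order in $\epsilon$ in $B_2$ and $B_3$ are
\[
\frac{(\xi_1|\xi_2)}{z_{12}^2}\qquad\text{and}\qquad\frac{(\xi_1|[\xi_2,\xi_3])}{z_{12}z_{23}z_{31}},
\]
and the same holds for the second system. By \eqref{tensor}, $f$ preserves both numerators. So $f$ is a Lie algebra automorphism.

Suppose that $f(z)\xi_1$ has leading term $z^{-d}\eta$ with $d>0$. Expand \eqref{tensor} for $m=2$ in $|z_1|<|z_2|$. The left side has no negative powers of $z_1$. Since $f$ is invertible, it follows that $\tilde B_2(\eta,\cdot)=0$ at $z_1=0$. But this form has leading term $(\eta|\cdot)z_2^{-2}\ne0$. Hence $f$ has no pole.

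Next, \eqref{equal} and \eqref{tensor} give $\tilde B_2(\tilde R_a-fR_a,\tilde R_1)=0$ for every $a$. The coordinates of $\tilde R_1$ are linearly independent over $\K$, so $\tilde B_2(\tilde R_a-fR_a,\cdot)=0$. By nondegeneracy, $\tilde R_a=fR_a$. Thus $\tilde\gamma^{-1}f\gamma$ fixes the Cartan subalgebra $\HH$ pointwise. Such an automorphism lies in the adjoint group. Therefore $f\in G[[z]]$.

\medskip\noindent\emph{Step 4: the isotropic subalgebra.}
Apply the gauge transformation $f$ to the first system. Now $B_m=\tilde B_m$ for all $m$, and \eqref{polar} gives $\nabla=\tilde\nabla$. For $Y\in O$ put
\[
(Y\cdot B_m)(\xi_1,\dots,\xi_m)=\sum_{p=1}^m B_m\bigl(\xi_1,\dots,[Y(z_p),\xi_p],\dots,\xi_m\bigr).
\]
The common annihilator
\[
\mathfrak a=\{Y\in O:\ Y\cdot B_m=0\text{ for all }m\ge2\}
\]
is a subalgebra of $O$. We show that $\kk=\m+\mathfrak a$ has the properties required in (c).

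Expand \eqref{Brec} in $|z_p|<|z_{m+1}|$, $p\le m$. By \eqref{proj}, for every $Z\in L$,
\begin{equation}\label{resrec}
\Res_{z_{m+1}}B_{m+1}\bigl(\,\cdot\,,\dots,\,\cdot\,,Z(z_{m+1})\bigr)=-Z_-\cdot B_m .
\end{equation}
If $Z\in\tilde\m$, the left side vanishes, by the same formula for the second system. So $Z_-\in\mathfrak a$, and $\tilde\m\subset\kk$.

Let $Y\in\mathfrak a$ and $Z\in\m$. Take the same residue of the identity $Y\cdot B_{m+1}=0$. The first $m$ summands vanish by \eqref{resrec}, because $Z_-=0$. The last summand is $-[Y,Z]_-\cdot B_m$. So $[Y,Z]_-\in\mathfrak a$, and $\kk$ is a subalgebra.

Finally, by \eqref{polar}, the polar part of $Y\cdot B_2$ is $-(\xi_1|[\nabla Y,\xi_2])/z_{12}$. Thus $\nabla Y=0$ for $Y\in\mathfrak a$, which means $\beta(\mathfrak a,L)=0$. Since $\m$ is isotropic, so is $\kk$. This completes the proof of Theorem~\ref{thm4}.\qed

\begin{rmk}
The proof uses (a) for a single solution only. So if one $\tau$-function that is generic in the sense of Lemma~\ref{generic} is shared by the two systems, then all their $\tau$-functions are.
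\end{rmk}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Section~\ref{rational}, the DS $\tau$-functions are those of $\tilde\m=\lambda\g[\lambda]$ and $\tilde\nabla=d/dz$. The orthogonal complement of $\tilde\m$ for the cocycle is $\g[\lambda]$, which is an isotropic subalgebra. So it is the largest isotropic subalgebra containing $\tilde\m$, and the first two assertions follow from Theorem~\ref{thm4}. If $f\m\subset\g[\lambda]$, then $f^{-1}(d/dz)f$ is admissible. This gives the third assertion.
\end{proof}

\section{Examples}\label{s6}

\subsection{The standard trigonometric $r$-matrix}

Let $\m$ consist of the $X\in\g[\lambda]$ such that $X|_{\lambda=0}\in\g^{\ge0}$, $X|_{\lambda=1}\in\g^{\le0}$, and the Cartan components of these two values add up to zero. Then $\g[\lambda]=\g\oplus\m$, so $L=\m\oplus O$. This is the subalgebra of the standard trigonometric $r$-matrix in the multiplicative variable $\lambda/(\lambda-1)$. By Corollary~\ref{cor}, its $\tau$-functions for $\nabla=d/dz$ are exactly the DS $\tau$-functions.

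\subsection{Elliptic $r$-matrices}

Let $\g=\mathfrak{sl}_{n+1}$ and $\mathsf E=\C/(\mathbb Z\varpi_1+\mathbb Z\varpi_2)$. Choose invertible matrices $\Gamma_1,\Gamma_2$ whose group commutator is a primitive $(n+1)$-th root of unity. The elliptic $r$-matrix \cite{BD,RS} corresponds to the algebra $\m$ of meromorphic $\g$-valued functions with poles only on the lattice and with
\[
X(\zeta+\varpi_p)=\Gamma_pX(\zeta)\Gamma_p^{-1},\qquad p=1,2.
\]
We expand them at $\zeta=0$ in any local parameter $z$.

\begin{col}\label{ell}
For every local parameter and every admissible connection, the elliptic system has $\tau$-functions that are not DS $\tau$-functions. Two elliptic systems with the same $\tau$-functions have isomorphic elliptic curves.
\end{col}

\begin{proof}
A subspace $\m_1\subset\m$ of finite codimension contains elements with any leading term $\lambda^k\xi$, once $k$ is large. So the products $(X|Y)$ with $X,Y\in\m_1$ include functions on $\mathsf E$ of every large degree. Two such functions of coprime degrees generate $\C(\mathsf E)$. Gauge transformations do not change these products.

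If all $\tau$-functions were DS $\tau$-functions, Corollary~\ref{cor} would give $\C(\mathsf E)\subset\C(\lambda)$. This contradicts L\"uroth's theorem. If two elliptic systems have the same $\tau$-functions, the last assertion of Theorem~\ref{thm4} shows that their function fields coincide in $\C((z))$.
\end{proof}

\subsection{New families for every $\g$}

If $n\ge2$, then $\g$ has an involution $\vartheta$ whose $(-1)$-eigenspace $\mathfrak p$ is an irreducible module over the fixed subalgebra $\g^\vartheta$. For type $A$ take $\xi\mapsto-\xi^T$, and otherwise use a node of label $2$ in the affine Dynkin diagram \cite[Chapter~8]{Kac}. Let $\m$ consist of the rational $\g$-valued functions with poles only at $\zeta=\pm1$ and with
\[
X(-\zeta)=\vartheta X(\zeta),\qquad X(\infty)=0 .
\]
Expand them at $\zeta=1$ in any local parameter. Such a function is determined by its principal part at $\zeta=1$, which is arbitrary. So $L=\m\oplus O$. We claim that the criterion of Corollary~\ref{cor} fails.

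Suppose that $f\m\subset\g[\lambda]$. The algebra $\m$ is stable under multiplication by $\mu=1/(\zeta^2-1)$. Hence $\mu^k(X|Y)\in\C[\lambda]$ for all $k\ge0$ and $X,Y\in\m$, which forces $\mu\in\C[\lambda]$. As $\mu$ has a simple pole, $\C[\mu]=\C[\lambda]$.

Let $\mathsf R$ be the localization of this ring at $\zeta=0$. The lattice $\mathsf R\m$ and its dual with respect to $(\cdot|\cdot)$ are
\[
Q=\mathsf R\otimes(\g^\vartheta\oplus\zeta\mathfrak p),\qquad Q^*=\mathsf R\otimes(\g^\vartheta\oplus\zeta^{-1}\mathfrak p).
\]
The lattice $\mathsf Rf^{-1}\g[\lambda]$ is self-dual and is a Lie algebra containing $Q$. So it lies between $Q$ and $Q^*$ and is stable under $\g^\vartheta$. Since $Q^*/Q\cong\mathfrak p$ is irreducible, it equals $Q$ or $Q^*$. Neither is self-dual, a contradiction.

Together with Corollary~\ref{ell} for $n=1$, this gives for every $\g$ a system whose $\tau$-functions are not all of DS type.

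\subsection{The elliptic system of $A_1$-type}

Take $z=\zeta$. In the basis of Pauli matrices, $r(z,w)\sigma_p=\sqrt{\wp(z-w)-e_p}\;\sigma_p$, where $e_1,e_2,e_3$ are the half-period values of $\wp$. Thus
\[
r(z,w)=\frac1{z-w}+(z-w)J+\cdots,\qquad J\sigma_p=-\tfrac12e_p\sigma_p,
\]
where the omitted terms have order at least three in $z-w$. The connection \eqref{can} is $d/dz$.

Write $q=vE_{-\theta}$ and lift $g$ to $SL_2$. By \eqref{constraint}, $g$ has columns $\phi_x$ and $\phi$, where $\phi_{xx}=v\phi$. In a chart we may write $\phi=(u,1)^T/\sqrt{u_x}$. Then
\[
v=-\tfrac12\{u;x\},\qquad
S:=gE_{-\theta}g^{-1}=\frac1{u_x}\begin{pmatrix}u&-u^2\\1&-u\end{pmatrix},\qquad
(S|JS)=\frac{P(u)}{u_x^2},
\]
where $\{u;x\}=u_{xxx}/u_x-\frac32u_{xx}^2/u_x^2$ and
\[
P(u)=\tfrac14(e_2-e_1)(u^4+1)-\tfrac32e_3u^2 .
\]

Expand $\mathcal R_1=\lambda S+S_0+zS_1+\cdots$. In the matrix $g^{-1}\mathcal R_1g$, the upper right entry is $1+bz+\cdots$ with $b=(S|S_1)$. Denote the lower left entry by $\lambda+c+\cdots$. The terms of order $z^0$ in $[\LL,\mathcal R_1]=0$ show that the diagonal entries vanish at $z=0$ and that $c+(S|JS)=v+b$. The relation $\det\mathcal R_1=-\lambda$ gives $b+c=0$. Hence
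\[
b=\tfrac12\bigl((S|JS)-v\bigr).
\]
By \eqref{proj}, $(\lambda\mathcal R_1)_-$ equals $S_1+JS$ at $z=0$. So for $t=T^1_1$ we have $S_t=-[S_1+JS,S]$. A variation $\delta S=[\xi,S]$ changes $u$ by $(S|\xi)u_x$. Therefore $u_t=-(b+(S|JS))u_x$, that is,
\begin{equation}\label{KN}
u_t=-\frac14\Bigl(u_{xxx}-\frac32\frac{u_{xx}^2}{u_x}+\frac{6P(u)}{u_x}\Bigr).
\end{equation}
This is the Krichever--Novikov equation~\cite{KN}; see \cite{No} for its zero-curvature representation on an elliptic curve. Formula \eqref{omega} gives
\begin{equation}\label{KNtau}
\partial_x^2\log\tau=b-(S|JS)=\frac14\{u;x\}-\frac{P(u)}{2u_x^2}.
\end{equation}
All other logarithmic derivatives of order at least two are given by \eqref{npoint}. For $J=0$, equations \eqref{KN} and \eqref{KNtau} reduce to the Schwarzian KdV equation and the KdV $\tau$-function.

\section{Conclusion}\label{s7}

Every generalized classical $r$-matrix gives an infinite commuting ODE system, an equivalent hierarchy of PDEs, and $\tau$-functions whose Taylor coefficients are explicit. Two such systems share their $\tau$-functions exactly when, up to gauge, they have the same connection and their subalgebras lie in a common isotropic subalgebra. The theorem of Yang, Zhang and Zhou belongs to the class of the isotropic subalgebra $\g[\lambda]$.

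Two questions are left open.
\begin{itemize}
\item[1.] Theorem~\ref{thm4} concerns whole families, or generic members of them. It does not describe the special $\tau$-functions that two different families may have in common.
\item[2.] We have used only the principal Heisenberg subalgebra. An analogous classification for the homogeneous one would cover hierarchies of Landau--Lifshitz type.
\end{itemize}

\end{document}
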